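# Semiquantum Chaos and the Entropy of Vibrating Quantum Billiards

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum particle confined by a heavy classical wall is the standard example of semiquantum chaos. Porter and Liboff showed that a finite superposition state of such a billiard can be chaotic only if two of its modes are coupled, and their computations suggested the converse. In the present article, we prove the converse for any finite number of modes and every confining polynomial potential. We also determine how much chaos there is. If a wall of mass $M$ compresses the particle strongly once per period $T$, then, apart from isolated energies, the topological entropy is $(\log M)/(2T)+O(1)$. The proof reduces the motion to a strongly twisted kicked top and controls the kick by means of a Stokes matrix. Finally, we remove the truncation for the one-dimensional billiard. For every fixed $n$ and large $M$, the full free-boundary problem amplifies suitable initial differences by a factor of order $M^{n/2}$ in $n$ oscillations.

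**MSC NOS** 37B40, 37N20, 81Q50, 34M40

## 1 Introduction

A wall on a spring is predictable, and so is a quantum particle in a rigid box. When the wall forms one side of the box, the two together appear to lose this property. Blümel and Esser [5] observed the effect numerically. It became the main example of *semiquantum chaos*, the second of the three types of quantum chaos in the classification of [6] that Porter surveys in [14].

Liboff and Porter [13, 15] found a necessary condition for such behavior. Two modes in the superposition must share all the quantum numbers that belong to the stationary directions of the boundary. They reported numerical evidence that the condition is sufficient [15], and they later studied superpositions of many modes [16]. The survey [14] states the criterion as an equivalence, while noting that the evidence for chaos is not a proof. To our knowledge, no proof has appeared since, even for two modes.

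The purpose of the present paper is to prove the criterion, make it quantitative, and show that its mechanism survives without truncation. We first state the results. We then derive the return map of the wall, analyze its linear part, and treat finitely and infinitely many modes in turn.

Several ingredients come from earlier work. The change of gauge in Section 3 adapts that of Berry and Klein [4]. A phase of order $\sqrt M$ for a single compression appears in Cai and Zhang's semiclassical version of Galperin's billiard [8]. Our limiting map is a relative of the kicked top [10], and the use of a large twist follows the idea of the anti-integrable limit [2]. Stokes matrices of Hermitian systems are studied in [7, 17]. Chaotic itineraries of finite length were constructed for other Hamiltonian partial differential equations, by different methods, in [9].

## 2 Vibrating Quantum Billiards

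### 2.1 The Equations of Motion

We take $\hbar=2m_0=1$, where $m_0$ is the particle's mass. Let $a>0$ be the vibrating dimension of the billiard. Let the unit vector $\phi\in\mathbb C^N$ hold the amplitudes of $N$ instantaneous normal modes. The Galerkin equations are

$$
i\dot\phi=\Big(\frac{K}{a^2}-\frac{\dot a}{a}D\Big)\phi,\qquad M\ddot a=-V_a(a)+\frac{F(\phi)}{a^3}. \tag{1}
$$

Here $K=\operatorname{diag}(\lambda_j)>0$ holds the energies at $a=1$, and the Hermitian matrix $D$ represents the generator of dilations. We write

$$
\kappa(\phi)=\langle\phi,K\phi\rangle,\qquad q(\phi)=\langle\phi,D\phi\rangle,\qquad F(\phi)=\langle\phi,(2K-i[K,D])\phi\rangle .
$$

The energy $M\dot a^2/2+V+\kappa/a^2$ is conserved. The choice $K=\epsilon_++\epsilon_-\sigma_z$, $D=\mu\sigma_y$ gives the five equations in Bloch variables of [14].

We assume throughout that $D$ has no matrix elements within an eigenspace of $K$. Equivalently,

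$$
D=i[K,Y]\quad\text{for a Hermitian } Y. \tag{2}
$$

This holds for the interval, the radially vibrating disk and ball, and rectangles and cylinders with one vibrating dimension. In these billiards $D_{jj}=0$, and orthogonality gives $D_{jk}=0$ when the stationary quantum numbers differ. When they agree and $j\ne k$, Green's identity for the modes $\varphi_j,\varphi_k$ gives

$$
i(\lambda_j-\lambda_k)D_{jk}=-\int_{\text{moving wall}}\overline{\partial_n\varphi_j}\,\partial_n\varphi_k\neq0 .
$$

Thus **the Porter–Liboff condition is $D\neq0$**. For rectangles and cylinders, the stationary directions add a constant matrix that commutes with $K$ and $D$. A rotating frame removes it without changing the entropy.

The untruncated one-dimensional billiard is

$$
i\psi_t=-\psi_{xx}\quad(0<x<a(t)),\qquad \psi(0,t)=\psi(a,t)=0,\qquad M\ddot a=-V_a+|\psi_x(a,t)|^2. \tag{3}
$$

Setting $\psi=a^{-1/2}\phi(x/a)$ puts it in the form (1) on $L^2(0,1)$, with

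$$
K=-\partial_y^2,\qquad D=-i(y\partial_y+\tfrac12),\qquad Y=y^2/4,\qquad F=|\phi_y(1)|^2 .
$$

We let $X$ denote $\mathbb C^N$ in the truncated case and $H^2\cap H^1_0$ in the untruncated case, with norm $\|K\phi\|$.

### 2.2 The Criterion for Chaos

Write $V=Mv$, where $v$ is a nonconstant polynomial with positive leading coefficient, and write the total energy as $ME$. Let $E_*$ be the largest of $v(0)$ and the critical values of $v$ on $(0,\infty)$. For the harmonic potential, $E_*=v(0)$.

If $E>E_*$, the equation $v=E$ has exactly one positive root $a_+$, and it is simple. In the absence of the particle, the wall would travel from $0$ to $a_+$ and back in the time

$$
T=2\int_0^{a_+}\frac{da}{\sqrt{2(E-v(a))}} .
$$

Call a subset of $(E_*,\infty)$ *discrete* if it has no accumulation point in that interval.

**Theorem 1.** *Let $N$ be finite, and let $h$ be the topological entropy of (1) on the surface of energy $ME$. If $D=0$, then $h=0$. If $D\ne0$, then for all $E>E_*$ outside a bounded discrete set,*

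$$
h=\frac{\log M}{2T}+O(1)\qquad(M\to\infty).
$$

In words, one coupled pair produces chaos, and the leading term of the entropy depends on neither the number of modes nor the strength of their coupling. The potential need not grow with $M$.

**Corollary.** *Fix a polynomial $V$ of degree $m\ge1$ with positive leading coefficient, and let $D\neq0$. For all $E>0$ outside a bounded discrete set, the entropy at total energy $EM^{m/(m+2)}$ is*

$$
M^{-2/(m+2)}\Big(\frac{\log M}{2T}+O(1)\Big),
$$

*where $T$ is computed with $v$ equal to the leading term of $V$.*

For (3), let $\Theta_j=\int dt/a^2$, taken over the $j$th oscillation of the wall. Oscillations begin on the section $\Sigma$ defined below, where $a=a_++O(1/M)$ and $\dot a=O(1/M)$. Since $e^{-iK\theta}$ has period $2/\pi$, the number $\pi\Theta_j/2$ counts the revival periods of the particle during that oscillation.

**Theorem 2.** *Consider (3), with $E>E_*$ outside a discrete set, and fix $n\geq1$. There are nondegenerate intervals $J_0,\dots,J_n$, constants $c,C>0$, and a smooth arc of unit vectors in $X$ such that the following statements hold for all large $M$.*

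*(a) For arbitrary $x_j\in\sqrt M\,J_j$, some initial state on the arc has $|\Theta_j-x_j|\le1$ for all $0\le j\le n$.*

*(b) Two initial states on the arc lie within $CM^{-n/2}$ of each other in $X$, but are at least $c$ apart in $L^2$ after $n$ oscillations.*

## 3 The Origin of the Kicked Top

Put $\varepsilon=M^{-1/2}$ and $d\tau=dt/a^2$, and let a prime denote $d/d\tau$. With $b=1/a$, $p=b'=-\dot a$ and $g=-p/b=a\dot a$, we have

$$
i\phi'=(K-gD)\phi,\qquad p'=b^{-2}v_a-\varepsilon^2bF,\qquad \tfrac12p^2+v+\varepsilon^2b^2\kappa=E. \tag{4}
$$

Moreover, $q'=2\kappa-F$ and $\kappa'=gq'$. For (3), these two identities follow by integration by parts. The corrected momentum $r=p-\varepsilon^2bq$ therefore obeys

$$
r'=b^{-2}v_a-2\varepsilon^2b\kappa-\varepsilon^2pq. \tag{5}
$$

Set $u=e^{-igY}\phi$ and $w=a^3\ddot a=-b^{-3}v_a+\varepsilon^2F$. Since $g'=g^2+w$, we obtain

$$
iu'=\big(K+wY+g^2R(g)\big)u, \tag{6}
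$$

where $g^2R(g)=e^{-igY}(K-gD)e^{igY}-K+g^2Y$. By (2), $R$ is entire in the truncated case. For (3), direct computation gives $R=0$.

In both cases $Y$ is bounded on $X$, and $\kappa,q,F$ are continuous quadratic forms on $X$. The system for $(b,p,u)$ is thus semilinear with a locally Lipschitz nonlinearity. It has unique local solutions that depend continuously on their data, with $u\in C(X)\cap C^1(L^2)$ in the untruncated case.

The *free problem* has $\varepsilon=0$, $b(0)=1/a_+$ and $p(0)=0$. In it, $b$ is even and $b\sim c_0|\tau|$, where $c_0=\sqrt{2(E-v(0))}$. The perturbation of $K$ in (6) is $O(b^{-2})$, which is integrable. We may therefore define

$$
W_\pm\phi(0)=\lim_{\tau\to\pm\infty}e^{iK\tau}u(\tau),\qquad U=U(E)=W_+W_-^{-1}.
$$

These operators are unitary and are isomorphisms of $X$. We call $U$ the *kick*, and we put $\Phi(z)=\pi/\sqrt{2\kappa(z)}$.

For small $\varepsilon>0$ and given $\phi$, the condition $r=0$ and the energy relation have two solutions $b$. One is $1/a_++O(\varepsilon^2)$, and the other is of order $1/\varepsilon$. They define the outer section $\Sigma$ and the inner section $\Sigma'$, each parametrized by $\phi$.

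**Lemma 1.** *An orbit starting at $\phi_0\in\Sigma$ crosses $\Sigma'$ once and returns to $\Sigma$, at a point $\phi_1$, when $\tau=\Theta$. Both crossings are transverse, and the elapsed physical time is $T+O(\varepsilon)$. Uniformly for unit vectors $\phi_0$ in bounded subsets of $X$,*

$$
W_-\phi_1=e^{-iK\Theta}W_+\phi_0+o(1)\ \text{ in }X,\qquad \varepsilon\Theta=\Phi(W_+\phi_0)+o(1).
$$

*For finite $N$, every orbit on the energy surface meets $\Sigma$.*

*Proof.* The energy relation gives $a<a_+$, $|p|\le C$ and $\varepsilon b\le C$. Suppose for now that $\|u\|_X\le\Lambda$. There are $c_1>0$, independent of $\Lambda$, and $\beta_0(\Lambda)>0$ for which the motion passes through three zones.

- For $b\le2/a_+$, the wall is an $O(\varepsilon^2)$ perturbation of the free wall. It crosses this zone in bounded time, and $r$ vanishes once, transversally.
- For $2/a_+\le b\le\beta_0/\varepsilon$, the energy relation gives $|p|\ge c_1$. Hence $r=p+O(\varepsilon)$ does not vanish.
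- For $b\ge\beta_0/\varepsilon$, equation (5) gives $r'\le-c\varepsilon$. Since $r$ is bounded, the orbit leaves in time $O(1/\varepsilon)$, and $r$ vanishes once.

Over one cycle, the norm of the perturbation in (6) has integral at most $C_0+C_\Lambda\varepsilon$, with $C_0$ independent of $\Lambda$. Gronwall's inequality thus justifies the assumed bound when $\Lambda$ is large and $\varepsilon$ is small. The statements about crossings follow, as does

$$
b\asymp1+\min(\tau,\Theta-\tau). \tag{7}
$$

The physical time spent in the first zone differs from the free value by $O(\varepsilon^2)$. In the second zone, $1/|\dot a|$ differs from its free value by $O(\varepsilon^2/a^2)$, whose integral is $O(\varepsilon)$. The third zone takes time $O(\varepsilon)$. This gives the return time.

Fix a large $\tau_0$. Below, $o(1)$ refers to $\varepsilon\to0$ followed by $\tau_0\to\infty$. On $[0,\tau_0]$ the solution converges to the free one. The function $\tilde u=e^{iK\tau}u$ satisfies $\|\tilde u'\|_X\le Cb^{-2}$, so (7) gives

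$$
\tilde u(\tau)=W_+\phi_0+o(1),\qquad \tau_0\le\tau\le\Theta-\tau_0. \tag{8}
$$

The same argument, run backward from $\Theta$, gives $e^{-iK\Theta}\tilde u=W_-\phi_1+o(1)$. This proves the first formula.

Now let $\beta=\varepsilon b$, $\sigma=\varepsilon\tau$ and $\Omega=\sqrt{2\kappa(W_+\phi_0)}$. By (5),

$$
\beta_\sigma=r+\varepsilon\beta q,\qquad r_\sigma=-2\kappa(\phi)\beta-\varepsilon pq+\varepsilon^{-1}b^{-2}v_a. \tag{9}
$$

On the interval in (8), we have $\kappa(\phi)=\kappa(\tilde u)+O(1/b)=\Omega^2/2+o(1)$. The last term of (9) has $L^1(d\sigma)$ norm $O(1/\tau_0)$. Initially $\beta=o(1)$ and $r=c_0+o(1)$. Hence

$$
\beta=c_0\Omega^{-1}\sin\Omega\sigma+o(1),\qquad r=c_0\cos\Omega\sigma+o(1). \tag{10}
$$

At the end of the interval $\beta=o(1)$ and $r=-c_0+o(1)$, while $\beta>0$ throughout. Therefore $\varepsilon\Theta\to\pi/\Omega$. ∎

To follow infinitely many oscillations, we also need derivatives. For finite $N$, let $\mathfrak g$ be the real Lie algebra generated by $iK$ and $iD$. Let $\Gamma\subset U(N)$ be the closure of the corresponding connected group. All propagators of (4) lie in $\Gamma$, and so does $U$.

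**Lemma 2.** *For finite $N$ and small $\varepsilon$, the return map is smoothly conjugate to a map of the unit sphere of the form*

$$
\mathcal P(z)=\mathcal U_\varepsilon\big(e^{-iK\Theta(z)}z\big), \tag{11}
$$

*where $\mathcal U_\varepsilon\to U$ and $\varepsilon\Theta\to\Phi$ in $C^1$. The map $\mathcal P$ preserves every orbit of $\Gamma$.*

*Proof.* Let $\tau_+(\phi_0)$ and $-\tau_-(\phi_0)$ be the nearest positive and negative times at which the orbit meets $\Sigma'$. On $[0,\tau_+]$ we have $b\asymp1+\tau\le C/\varepsilon$.

Let $\delta$ denote differentiation in a unit direction of $\phi_0$ at fixed $\tau$, and put

$$
\Delta=|\delta\tilde u|+|\delta p|+|\delta b|/(1+\tau).
$$

Then $|\delta g|\le C\Delta/(1+\tau)$ and $|\delta\phi|\le C\Delta$. Equations (4) and (6) give

$$
|\delta\tilde u'|\le\frac{C\Delta}{(1+\tau)^2},\qquad |\delta p'|\le C\Big(\frac1{(1+\tau)^2}+\varepsilon\Big)\Delta,\qquad \frac{|\delta b|}{1+\tau}\le|\delta b(0)|+\sup_{[0,\tau]}|\delta p| .
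$$

The coefficients have bounded integrals, so $\Delta\le C$.

Consequently, $\delta\tilde u'$ and $\delta(b^{-2}v_a)$ are $O(\tau^{-2})$, and $\delta(\kappa(\phi)-\kappa(\tilde u))=O(\tau^{-1})$. The variations of $\beta,p,q$ are bounded. Every error term used to derive (8) and (10) thus obeys the same estimate after differentiation. On $[0,\tau_0]$, convergence to the free solution holds in $C^1$. Hence (8) and (10) hold together with their first derivatives in $\phi_0$, for $\tau_0\le\tau\le\tau_+$.

At $\tau_+$, equation (9) gives $r_\sigma=-c_0\Omega+o(1)$. Implicit differentiation of $r=0$, and the same argument in backward time, yield

$$
\varepsilon\tau_\pm\to\tfrac12\Phi\circ W_\pm\quad\text{in }C^1 .
$$

Define $A_\pm(\phi_0)=e^{\pm iK\tau_\pm}\phi(\pm\tau_\pm)$. On $\Sigma'$ we have $\tilde u'=O(\varepsilon^2)$ and $g=-\varepsilon^2q$, while $\tau_\pm$ and $\phi(\pm\tau_\pm)$ have derivatives $O(1/\varepsilon)$. Moving the endpoint and undoing the gauge therefore contribute only $O(\varepsilon)$ to $dA_\pm$. It follows that $A_\pm\to W_\pm$ in $C^1$, so $A_\pm$ are diffeomorphisms of the sphere.

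Use $z=A_+(\phi_0)$ as the coordinate, and set $\theta_\pm=\tau_\pm\circ A_\pm^{-1}$. Matching the two halves of the cycle on $\Sigma'$ gives (11), with

$$
\mathcal U_\varepsilon=A_+\circ A_-^{-1},\qquad \Theta(z)=\theta_+(z)+\theta_-(\zeta),\qquad \zeta=e^{-iK\Theta(z)}z .
$$

Differentiation gives

$$
J\,d\Theta=d\theta_++d\theta_-\circ e^{-iK\Theta},\qquad J=1+d\theta_-(iK\zeta). \tag{12}
$$

We claim that $J\to1$. The flow in $\tau$ preserves $db\,dp\,d\phi=db\,dr\,d\phi$. At fixed $(r,\phi)$, equations (4) and (5) give $\partial_bE=-r'$. The invariant flux measure on either section is therefore $|r'/\partial_bE|\,d\phi=d\phi$.

Now $J$ is the Jacobian of $\zeta\mapsto e^{iK\theta_-(\zeta)}\zeta$. This map is $A_-^{-1}$ followed by the backward passage from $\Sigma$ to $\Sigma'$, so $|J|\to1$ uniformly. At a maximum of $\theta_-$ we have $J=1$. The sphere is connected, and the claim follows.

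Since $\varepsilon\theta_\pm\to\Phi/2$ in $C^1$ and $\Phi$ is invariant under $e^{-iK\theta}$, equation (12) gives $\varepsilon\Theta\to\Phi$ in $C^1$. Finally, both the flow and $A_+$ keep each vector on its $\Gamma$-orbit. ∎

Equation (11) is a kicked top with a twist of order $\sqrt M$. The twist alone is integrable, so we must show that the kick disturbs it.

## 4 The Kick

In this section $N$ is finite, except where stated otherwise. Put $B=UKU^{-1}$. We call $U\in\Gamma$ *nondegenerate* if

(i) $[K,B]\neq0$, and

(ii) the matrices $iU^jKU^{-j}$, $j\ge0$, generate $\mathfrak g$.

At high energy, the kick is governed by the equation

$$
i\Psi'=(K+D/\tau)\Psi. \tag{13}
$$

We use the following classical fact about irregular singular points ([3]; see also [17, Appendix A]). If $K$ is Hermitian and (2) holds, then (13) has fundamental solutions $\Psi_\pm$ on the sectors $|\arg(\pm\tau)|<\pi$ such that $\Psi_\pm e^{iK\tau}\to I$ as $\tau\to\infty$ in each closed subsector. Repeated eigenvalues of $K$ are allowed.

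The eigenvalues of $-iD$ are imaginary, so the singularity at $0$ is nonresonant. For real $\pm\tau>0$, it follows that

$$
\Psi_\pm(\tau)=\Xi(\tau)|\tau|^{-iD}C_\pm,
$$

where $\Xi$ is entire and $\Xi(0)=I$. The matrices $\Psi_\pm$ are unitary on these half-lines, and hence so are $C_\pm$. Define

$$
U_\infty=C_+^{-1}C_-=\lim_{\delta\downarrow0}\Psi_+(\delta)^{-1}\Psi_-(-\delta).
$$

**Lemma 3.** *The operators $U(E)^{\pm1}$ on $X$ are real-analytic for $E>E_*$, in the untruncated case as well. For finite $N$, $U(E)\to U_\infty$ as $E\to\infty$.*

*Proof.* Take $E$ complex and near a given real value, keeping $\tau$ real. For large fixed $\tau_0$, the free solution has $\operatorname{Re}p(\tau_0)\ge3c_0/4$ and $\operatorname{Re}b(\tau_0)\ge c_0\tau_0/2$. As long as $\operatorname{Re}p\ge c_0/2$, we have $|b|\ge c_0\tau/2$, and $p$ changes by only $O(1/\tau_0)$. This inequality therefore persists.

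The perturbation in (6) is then holomorphic in $E$ and bounded by $C(1+|\tau|)^{-2}$. The Dyson series for $W_\pm$ and their inverses converge uniformly, which proves analyticity.

For the limit, write the free motion as $a(t)=a_+\alpha(\sqrt E\,t/a_+)$ and put $s=a_+\sqrt E$, so that $s\to\infty$. The profile $\alpha$ has unit energy in the potential $v(a_+\alpha)/E$, which converges to $\alpha^m$ with $m=\deg v$.

Let $\tilde g$ and $\tilde w$ be the functions $g$ and $w$ associated with $\alpha$. Then

$$
g(\tau)=s\tilde g(s\tau),\qquad w(\tau)=s^2\tilde w(s\tau).
$$

Uniformly in large $E$, we have $x\tilde g(x)\to-1$ and $\tilde w(x)=O(|x|^{-3})$ as $|x|\to\infty$. On $|\tau|\ge\delta$, the perturbation in (6) thus converges in $L^1$ to the one with $g=-1/\tau$ and $w=0$. The fundamental solutions of (4) normalized at $\pm\infty$ converge there to $\Psi_\pm$.

Since $g$ is odd, the term $gD$ alone propagates from $-\delta$ to $\delta$ by the identity. By Duhamel's formula, the full propagator differs from $I$ by at most $2\delta\|K\|$. Letting $E\to\infty$ and then $\delta\to0$ completes the proof. ∎

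Analytic continuation gives $\Psi_-=\Psi_+S$ in the upper half-plane and $\Psi_-=\Psi_+S_1$ in the lower one, where

$$
S=U_\infty H,\qquad S_1=U_\infty H^{-1},\qquad H=C_-^{-1}e^{-\pi D}C_->0. \tag{14}
$$

Order the eigenvalues of $K$ increasingly. As $\tau\to i\infty$, we have $e^{-iK\tau}Se^{iK\tau}\to I$. Hence the Stokes matrix $S$ is block upper triangular with identity diagonal blocks. The kick $U_\infty$ is its unitary polar factor.

For two modes this determines the transition probability. Taking the trace of $S^*S=H^2$ gives $|S_{12}|=2\sinh\pi\mu$. Also $S+(S^*)^{-1}=2\cosh(\pi\mu)U_\infty$. Thus

$$
|(U_\infty)_{12}|^2=\tanh^2\pi\mu .
$$

For general $N$, the next lemma replaces this formula. It does not require $K>0$.

**Lemma 4.** *A unitary matrix $Q$ that commutes with $K$ and $U_\infty$ commutes with $D$.*

*Proof.* The matrix $QSQ^{-1}=U_\infty QHQ^{-1}$ has the same triangular form as $S$. Therefore

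$$
S^{-1}QSQ^{-1}=H^{-1}(QHQ^{-1})
$$

is unipotent. As a product of two positive definite matrices, it is also diagonalizable, so it equals $I$. Thus $Q$ commutes with $H$, $S$ and $S_1$.

We finish with the usual Liouville argument. The functions $\Psi_\pm Q\Psi_\pm^{-1}$ agree on both half-planes and define one holomorphic function on $\mathbb C\setminus\{0\}$. It tends to $Q$ at infinity. It is bounded near $0$, because $\tau^{\pm iD}$ is bounded on sectors. Hence it equals $Q$, and differentiation gives $[K+D/\tau,Q]=0$. ∎

**Lemma 5.** *If $D\ne0$, then $U(E)$ is nondegenerate for all $E>E_*$ outside a bounded discrete set.*

*Proof.* We first treat $U_\infty$. Let $\Pi$ project onto the eigenspaces of $K$ above a given level. Triangularity and (14) give

$$
\Pi U_\infty\Pi=(\Pi S\Pi)(\Pi H^{-1}\Pi),
$$

which has the same rank as $\Pi$. If (i) failed, $\Pi$ and $U_\infty\Pi U_\infty^{-1}$ would be commuting projections whose product has their common rank. They would then be equal. As the level is arbitrary, $U_\infty$ would commute with $K$. Lemma 4 with $Q=e^{i\theta K}$ would give $[K,D]=0$, and (2) would force $D=0$.

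For (ii), let $\mathfrak h\subset\mathfrak g$ be the generated algebra. Its complexification is invariant under $\operatorname{ad}K$ and $\operatorname{Ad}U_\infty$. On matrices with the Hilbert–Schmidt product, the Hermitian pair $(\operatorname{ad}K,\operatorname{ad}D)$ satisfies (2), and its limiting kick is $\operatorname{Ad}U_\infty$.

Apply Lemma 4 to this pair, with $Q$ the orthogonal reflection in $\mathfrak h_{\mathbb C}$. We find that $\mathfrak h_{\mathbb C}$ is invariant under $\operatorname{ad}D$, so it contains $[K,D]$. By (2), $D$ is a polynomial in $\operatorname{ad}K$ applied to $[K,D]$. Hence $iD\in\mathfrak h$ and $\mathfrak h=\mathfrak g$.

Choose an entry of $[K,B]$ that is nonzero at $U_\infty$. Choose also iterated brackets that form a basis of $\mathfrak g$ at $U_\infty$, and a nonzero maximal minor of their entries. The product of the entry and the minor is a polynomial in $U$ and $U^{-1}$ whose nonvanishing implies (i) and (ii). By Lemma 3, it is analytic in $E$ and has a nonzero limit at infinity. ∎

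## 5 Chaos with Finitely Many Modes

Define

$$
G_\theta=Ue^{-iK\theta},\qquad \chi(z)=2\operatorname{Re}\langle Kz,-iBz\rangle .
$$

Then $\partial_\theta G_\theta z=-iBG_\theta z$ and $\partial_\theta\kappa(G_\theta z)=\chi(G_\theta z)$. The twist stretches an arc tangent to $-iBz$ wherever $\chi\neq0$. We now show that the phases $\theta$ can keep a state uniformly away from the zeros of $\chi$.

**Lemma 6.** *Let $U$ be nondegenerate. There are a $\Gamma$-orbit $\mathcal O$ in the unit sphere and a nonempty compact set $\mathcal C\subset\mathcal O$ with two properties. First, $\chi\ne0$ on $\mathcal C$. Second, for every $z\in\mathcal C$, some $G_\theta z$ lies in the interior of $\mathcal C$ relative to $\mathcal O$.*

*Proof.* The form $\chi$ has the nonzero matrix $i[B,K]$. Let $\mathcal B_0$ be its real span, and put

$$
\mathcal B_{n+1}=\operatorname{span}\{G_\theta^{-1}QG_\theta:\ Q\in\mathcal B_n,\ \theta\in\mathbb R\}.
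$$

Since $\mathcal B_{n+1}\supset U^{-1}\mathcal B_nU$, the dimensions are nondecreasing. They are constant from some index $k\ge1$ onward, and then $\mathcal B_{k+j}=U^{-j}\mathcal B_kU^j$.

Each of these spaces is invariant under $\operatorname{ad}(iK)$. Hence $\mathcal B_k$ is invariant under every $\operatorname{ad}(iU^jKU^{-j})$, and by (ii) it is invariant under $\Gamma$. In particular, $\mathcal B_n=\mathcal B_k\ne0$ for $n\ge k$.

Let $Z_n$ be the common zero set of the quadratic forms in $\mathcal B_n$. The set $Z_k$ is proper and $\Gamma$-invariant, so we may choose an orbit $\mathcal O$ disjoint from it. By construction and analyticity,

$$
z\notin Z_{j+n}\ \Longrightarrow\ G_{\theta_j}\cdots G_{\theta_1}z\notin Z_n\ \text{ for an open dense set of }\theta\in\mathbb R^j. \tag{15}
$$

Thus every point of $\mathcal O$ can be sent in $k$ steps into the relatively open set $\mathcal O'=\mathcal O\setminus(Z_0\cup\dots\cup Z_{k-1})$. By compactness, there is a compact $\mathcal C_0\subset\mathcal O'$ whose interior can be reached in $k$ steps from every point of $\mathcal O$.

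For $z\in\mathcal C_0$, use (15) to perturb these steps so that $\chi\ne0$ at $z$ and at all intermediate points. Working backward, surround these $k$ points by compact neighborhoods on which $\chi\ne0$. Choose them so that each is mapped into the interior of the next, and the last into the interior of $\mathcal C_0$. The interiors of finitely many initial neighborhoods cover $\mathcal C_0$. The union of the corresponding chains is the required set $\mathcal C$. ∎

**Proof of Theorem 1.** If $D=0$, then $\kappa$ is conserved. On each of its level sets, the flow is an isometric extension of a planar flow, so its entropy is zero.

Now let $D\neq0$, and choose $E$ as in Lemma 5. We show that

$$
\log(c/\varepsilon)\le h_{\rm top}(\mathcal P)\le\log(C/\varepsilon). \tag{16}
$$

*Upper bound.* By (11), $d\mathcal P$ is a bounded matrix plus a matrix of rank at most one and norm $O(1/\varepsilon)$. All its exterior powers therefore have norm at most $C/\varepsilon$. For every invariant measure, the sum of the positive Lyapunov exponents is at most $\log(C/\varepsilon)$. Ruelle's inequality bounds the metric entropy by this sum, and the variational principle gives the claim [12].

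*Lower bound.* By Lemma 6 and compactness, there is a $\rho_0>0$ such that, for each $z\in\mathcal C$, some $G_\theta z$ has its $3\rho_0$-neighborhood in $\mathcal O$ contained in $\mathcal C$. The group $e^{-iK\theta}$ is almost periodic. Hence there is an $\ell$, independent of $z$, such that every interval of length $\ell$ contains a $\theta$ with this property for the radius $2\rho_0$.

Put $\rho=\min\{1,\rho_0/(1+\|B\|)\}$. Call a $C^1$ arc $\gamma:[-\rho,\rho]\to\mathcal C$ *admissible* if

$$
|\partial_\xi\gamma+iB\gamma|\le\eta .
$$

Here $0<\eta\le1$ is fixed so small that $|\partial_\xi\Phi(\gamma)|\ge c$ on all such arcs. This is possible because $|\chi|$ is bounded below on $\mathcal C$. Suitable arcs $\xi\mapsto G_{\theta+\xi}z$ are admissible.

By Lemma 2, $|\partial_\xi\Theta(\gamma)|\ge c/(2\varepsilon)$ on an admissible arc. We may therefore use $\theta=\Theta$ as its parameter. This parameter ranges over an interval of length at least $c\rho/\varepsilon$, and $\partial_\theta\gamma=O(\varepsilon)$. The image arc lies in $\mathcal O$ and satisfies

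$$
\tilde\gamma(\theta)=\mathcal U_\varepsilon(e^{-iK\theta}\gamma(\theta)),\qquad \partial_\theta\tilde\gamma=-iB\tilde\gamma+o(1),
$$

uniformly over admissible arcs.

Divide the range of $\theta$ into windows of length $\ell+4$. In each window, $\tilde\gamma(\theta)=G_\theta z+o(1)$ for a fixed $z\in\mathcal C$. In the central part of length $\ell$, choose $\theta_*$ so that the $2\rho_0$-neighborhood of $G_{\theta_*}z$ in $\mathcal O$ lies in $\mathcal C$. The restriction of $\tilde\gamma$ to $[\theta_*-\rho,\theta_*+\rho]$ is then admissible.

Every admissible arc thus contains at least $c'/\varepsilon$ subarcs with admissible images. The values of $\Theta$ on different subarcs differ by at least $2$. Since $\Theta$ has Lipschitz constant $O(1/\varepsilon)$, these subarcs are at least $c''\varepsilon$ apart. Iterating $n$ times yields $(c'/\varepsilon)^n$ orbits that are $(n,c''\varepsilon)$-separated. This proves (16).

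Abramov's formula [1] gives the entropy of an invariant measure of the flow as its entropy for the return map divided by the mean return time. By Lemma 1, all return times are $T+O(\varepsilon)$. The variational principle and (16) now give the theorem. ∎

**Proof of the Corollary.** Rescaling lengths by $\Lambda$ and times by $\Lambda^2$ preserves (1) and replaces $V(a)$ by $\Lambda^2V(\Lambda a)$. Take $\Lambda^{m+2}=M$. The new potential is $Mv_M$, where $v_M$ is the leading term of $V$ plus $O(1/\Lambda)$, and the new energy is $ME$.

The estimates of Lemmas 1 and 2 are uniform for these potentials. The convergence on $[0,\tau_0]$ also holds as $v_M$ tends to its limit. Hence (16) is unchanged. The return time is $T+O(\varepsilon+1/\Lambda)$, and restoring the time scale multiplies the entropy by $\Lambda^{-2}$. ∎

Positive entropy provides an ergodic measure for which almost every orbit is bounded, is recurrent, and has a positive Lyapunov exponent. These are the three requirements for chaos in [14]. For $N=2$, removing the overall phase leaves a smooth diffeomorphism of the Bloch sphere with the same entropy. By Katok's theorem [11], a smooth diffeomorphism of a compact surface with positive entropy has a hyperbolic horseshoe. The equations of Blümel and Esser therefore contain horseshoes.

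## 6 Chaos with Infinitely Many Modes

We return to (3). The definitions of $B$, $G_\theta$ and $\chi$ still make sense on $X$. The identity $\partial_\theta\kappa(G_\theta z)=\chi(G_\theta z)$ remains valid, because $G_\theta z$ is continuous in $X$ and continuously differentiable in $L^2$. A wave packet now takes the place of the Stokes matrix.

**Lemma 7.** *For $E>E_*$ outside a discrete set, $\chi$ does not vanish identically on $X$.*

*Proof.* Equation (6) gives $\kappa(u)'=-w\,q(u)$. For unit vectors, $|q(u)|\le\sqrt{\kappa(u)}$. Hence

$$
\big|(\sqrt{\kappa(u)})'\big|\le|w|/2. \tag{17}
$$

If $\chi\equiv0$, polarization shows that $B$ is diagonal in the eigenbasis of $K$. Suppose that this occurs on a nondiscrete set. By Lemma 3, it then occurs for every $E>E_*$. The diagonal entries of $B$ are continuous in $E$ and are eigenvalues of $K$, so $B$ is independent of $E$.

Fixing $E_0$, we obtain $\kappa(z)=\kappa(U(E_0)^{-1}U(E)z)$. Applying (17) at $E_0$ gives

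$$
\sqrt{\kappa(U(E)z)}-\sqrt{\kappa(z)}\le C \tag{18}
$$

for all $E>E_*$ and all unit vectors $z\in X$. We show that this is false.

Use the rescaled variables of Lemma 3, with the time origin chosen so that $\alpha(0)=\alpha(T_\alpha)=0$. The free problem becomes $i\psi_t=-s^{-1}\psi_{xx}$ on $0<x<\alpha(t)$. The time $T_\alpha$ has a positive limit as $E\to\infty$. Uniformly in large $E$,

$$
|\ddot\alpha|\le C,\qquad \alpha(t)\ge c_2t(T_\alpha-t).
$$

Define

$$
\mathcal N(t)=s^{-1}\sqrt{\kappa(u)}=\|\mathcal A\psi\|,\qquad \mathcal A=-is^{-1}\alpha\,\partial_x-\tfrac12\dot\alpha x .
$$

By (17), $|\dot{\mathcal N}|\le\alpha|\ddot\alpha|/2$. Thus $\mathcal N$ changes by $O(\delta^2)$ on each of $(0,\delta]$ and $[T_\alpha-\delta,T_\alpha)$.

Fix a small $\delta$, put $\nu=c_2\delta/2$, and choose $f\in C_c^\infty(\mathbb R)$ of unit $L^2$ norm. For large $s$, the packet

$$
\psi^0=s^{1/8}f\big(s^{1/4}(x-\nu t)\big)\,e^{is(\nu x/2-\nu^2t/4)}
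$$

is supported inside the box for $\delta\le t\le T_\alpha-\delta$. It solves the equation up to an $L^2$ error $O(s^{-1/2})$. By unitarity, the exact solution $\psi$ that equals $\psi^0$ at time $\delta$ stays within $O(s^{-1/2})$ of it on this interval. Moreover,

$$
\mathcal A\psi^0=\tfrac12\nu(\alpha-t\dot\alpha)\psi^0+o(1).
$$

At $t=\delta$, this gives $\mathcal N\le C\delta^2+o(1)$. At $t=T_\alpha-\delta$, the factor $\alpha-t\dot\alpha$ is bounded below by a positive constant, so

$$
\mathcal N\ge|\langle\mathcal A\psi^0,\psi\rangle|\ge c\delta-o(1).
$$

For the incoming state $z$ of this solution, the left side of (18) is at least $s(c\delta-C\delta^2-o(1))$. This tends to infinity, a contradiction. ∎

**Proof of Theorem 2.** By Lemma 7, the forms $y\mapsto\chi(U^{j+1}y)$, $0\le j\le n$, are nonzero and continuous on $X$. Choose a normalized finite combination of modes $y$ at which none of them vanishes. Put

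$$
\zeta_j(\theta_0,\dots,\theta_j)=G_{\theta_j}\cdots G_{\theta_0}y,\qquad f_j=\Phi\circ\zeta_j .
$$

On a small cube $|\theta_j|\le\rho\le1/2$, each $f_j$ is continuous and strictly monotone in its last variable. The triangular map $f=(f_0,\dots,f_n)$ is therefore injective. By invariance of domain, the image of the open cube contains a compact box $J_0\times\dots\times J_n$ with nonempty interior.

Use the coordinate $z=W_+\phi$ on $\Sigma$, and take the initial arc $z_0(\xi)=G_\xi y$, $|\xi|\le\rho$. By Lemma 1, the first $n+1$ returns exist, are bounded in $X$, and depend continuously on $\xi$. They satisfy

$$
z_{j+1}=G_{\Theta_j}z_j+o(1),\qquad \varepsilon\Theta_j=\Phi(z_j)+o(1). \tag{19}
$$

Given the numbers $x_j$, write $\varepsilon x=f(\theta^*)$. We construct nested parameter intervals $I_j$, and continuous functions $\theta_j$ from $I_j$ onto $[-\rho,\rho]$, such that

$$
z_j(\xi)=\zeta_j(\theta_0^*,\dots,\theta_{j-1}^*,\theta_j(\xi))+o(1)\qquad(\xi\in I_j). \tag{20}
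$$

All errors are uniform in $x$, because $\theta^*$ lies in a compact subset of the open cube. For $j=0$, take $\theta_0(\xi)=\xi$.

Suppose that (20) holds. By (19) and strict monotonicity, $\Theta_j$ takes every value in $[x_j-1,x_j+1]$ on $I_j$. Wherever it takes such a value, $\theta_j=\theta_j^*+o(1)$.

Let $\hat x_j$ be the multiple of $2/\pi$ nearest to $x_j$. Choose a subinterval $I_{j+1}$ that $\theta_{j+1}:=\Theta_j-\hat x_j$ maps onto $[-\rho,\rho]$. On it, $|\Theta_j-x_j|\le1$ and $G_{\Theta_j}=G_{\theta_{j+1}}$. Equation (19) then gives (20) for $j+1$. Any point of $I_{n+1}$ proves (a).

For (b), let each of $x_0,\dots,x_{n-1}$ range over a grid of spacing $3$. This produces at least $cM^{n/2}$ disjoint intervals $I_n$, so one of them has length at most $CM^{-n/2}$. By (20), $\kappa(z_n)$ varies on this interval by an amount bounded below independently of $M$. On bounded subsets of $X$, we have $|\kappa(z)-\kappa(z')|\le C\|z-z'\|_{L^2}$. Since $W_+$ is unitary, (b) follows. ∎

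## 7 Conclusion

A heavy wall acts on the particle in two ways. During each compression it twists the state through an angle of order $\sqrt M$, and during the rest of its excursion it applies a fixed unitary kick. We used this description to prove that the Porter–Liboff condition is sufficient as well as necessary for chaos in every finite superposition. We also determined the topological entropy up to a bounded error and showed that the same stretching occurs in the full free-boundary problem.

Some questions remain. The mass required in Theorem 2 depends on the number of oscillations, so we have not proved positive entropy for the untruncated equation. Theorem 1 does not assert that the chaotic orbits fill a set of positive volume. Finally, the wall is classical throughout, and our results do not address the existence of chaos in fully quantized systems.
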